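\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\vv}{\mathbf v}
\newcommand{\uu}{\mathbf u}
\newcommand{\ww}{\mathbf w}
\newcommand{\bb}{\mathbf b}
\newcommand{\q}{\mathbf q}
\newcommand{\bS}{\mathbf S}
\newcommand{\D}{\mathbf D}
\newcommand{\vt}{\vartheta}
\newcommand{\io}{\int_\Omega}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Pra}{\mathrm{Pr}}
\newcommand{\Di}{\mathrm{Di}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

\begin{document}

\title[Steady convection with dissipative heating]{Steady natural convection with dissipative heating for arbitrarily large data}
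\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Navier--Stokes--Fourier equations, dissipative heating, steady solutions, large data, Nusselt number}
\subjclass[2020]{35Q35, 76D03, 76R10}

\begin{abstract}
We study buoyancy-driven flows of an incompressible heat conducting fluid when viscous heating and adiabatic cooling are kept in the heat equation. Steady solutions of this model were known under smallness conditions. We prove that they exist for data of any size, in any bounded Lipschitz container in two or three dimensions and for any Lipschitz gravitational potential. The transport coefficients may depend on the temperature and the fluid may be non-Newtonian. The main estimate bounds the total heating by the net heating, with a constant independent of the flow. For classical solutions of the unsteady Rayleigh--B\'enard problem we also obtain a bounded absorbing set and a bound of order $\Ra^{1/2}$ on the Nusselt number, for every dissipation number.
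\end{abstract}

\maketitle

\section{Introduction}

A fluid that is heated unevenly in a gravitational field starts to move. In the Oberbeck--Boussinesq description the temperature drives the flow, but is itself only transported and diffused. The maximum principle then bounds it by its boundary values, and steady flows of any size can be constructed by Leray's method. In deep layers, such as planetary mantles, friction heats the fluid appreciably and rising fluid cools by expansion. These effects lead to the model studied in \cite{KRT}, which geophysicists call the extended Boussinesq approximation \cite{CY}. In diffusive units it reads
\begin{equation}\label{RB}
\begin{aligned}
\diver\vv&=0,\\
\Pra^{-1}(\partial_t\vv+\vv\cdot\nabla\vv)-\Delta\vv+\nabla\pi&=\Ra\,\theta\,\mathbf e_d,\\
\partial_t\theta+\vv\cdot\nabla\theta-\Delta\theta&=\frac{2\Di}{\Ra}|\D\vv|^2-\Di\,\theta v_d .
\end{aligned}
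\end{equation}
Here $\vv$ is the velocity, $\D\vv$ its symmetric gradient, $\pi$ the pressure and $\theta$ the absolute temperature. The positive constants $\Ra$, $\Pra$ and $\Di$ are the Rayleigh, Prandtl and dissipation numbers.

For $\Di>0$ the upper bound from the maximum principle is lost. The velocity is driven by a force proportional to $\theta$, and it returns to the heat equation a source that is quadratic in the velocity. It is thus not clear whether a strongly heated container has any steady regime.

\subsection{Steady flows beyond small data}
We answer this question for the more general system
\begin{subequations}\label{sys}
\begin{align}
\diver\vv&=0,\\
\diver(\vv\otimes\vv)-\diver\bS+\nabla\pi&=\vt\nabla\Phi+\bb,\\
\diver(\vt\vv)+\diver\q&=\bS:\D\vv-\vt\,\vv\cdot\nabla\Phi+r,
\end{align}
\end{subequations}
in a bounded domain $\Omega\subset\R^d$, $d\in\{2,3\}$. The function $\Phi$ is the gravitational potential multiplied by the expansion coefficient, $\bb$ is a further body force, and $r\ge0$ is a heat source. The steady form of \eqref{RB} is the case $\vt=\Pra\,\Ra\,\theta/\Di$, $\Phi=\Di\,x_d$, $\bS=2\Pra\,\D\vv$, $\q=-\nabla\vt$, $\bb=0$, $r=0$.

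\subsection{Viscous stress and heat flux}
We take $\q=-\kappa(\vt)\nabla\vt$, where
\begin{equation}\label{kappa}
\kappa\in C([0,\infty)),\qquad 0<\underline\kappa\le\kappa\le\overline\kappa<\infty .
\end{equation}
The stress is $\bS=\bS^*(\vt,\D\vv)$ with a continuous map $\bS^*:[0,\infty)\times\R^{d\times d}_{\rm sym}\to\R^{d\times d}_{\rm sym}$. We require $\bS^*(s,0)=0$ and, for some $p>1$ and $\underline\nu,\overline\nu>0$,
\begin{equation}\label{stress}
\begin{gathered}
(\bS^*(s,\mathbf A)-\bS^*(s,\mathbf B)):(\mathbf A-\mathbf B)\ge0,\\
\bS^*(s,\mathbf A):\mathbf A\ge\underline\nu|\mathbf A|^p-\overline\nu,\qquad
|\bS^*(s,\mathbf A)|\le\overline\nu(1+|\mathbf A|)^{p-1}
\end{gathered}
\end{equation}
for all $s,\mathbf A,\mathbf B$. In particular $\bS:\D\vv\ge0$. Newtonian fluids correspond to $p=2$.

\subsection{Boundary conditions}
Let $\Gamma\subset\partial\Omega$ be nonempty and relatively open; $\Gamma=\partial\Omega$ is allowed. We impose
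\begin{equation}\label{bc}
\vv=0\ \text{ on }\partial\Omega,\qquad \vt=\vt_D\ \text{ on }\Gamma,\qquad \q\cdot\mathbf n=0\ \text{ on }\partial\Omega\setminus\Gamma .
\end{equation}
Since $r$ will be a measure on $\overline\Omega$, a prescribed inflow of heat through $\partial\Omega\setminus\Gamma$ is covered as well.

\section{Definition of solution and main theorems}

Our assumptions on the data are
\begin{equation}\label{data}
\begin{gathered}
\Phi\in W^{1,\infty}(\Omega),\qquad \bb\in(W^{1,p}_0(\Omega)^d)^*,\qquad 0\le\vt_D\in W^{1,2}(\Omega)\cap L^\infty(\Omega),\\
r\text{ is a finite nonnegative Radon measure on }\overline\Omega .
\end{gathered}
\end{equation}

\subsection{Notation and function spaces}
Throughout Sections 2--4 and the Appendix, $\Omega$ is a bounded Lipschitz domain. We write $\|\cdot\|_q$ and $\|\cdot\|_{1,q}$ for the Lebesgue and Sobolev norms, $q'=q/(q-1)$, and $s_\pm=\max\{\pm s,0\}$. We omit $\mathrm dx$ in integrals. The space $W^{1,q}_\Gamma$ consists of the functions in $W^{1,q}(\Omega)$ with zero trace on $\Gamma$. We shall use the Sobolev--Poincar\'e inequality
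\begin{equation}\label{sob}
\|w\|_{d'}\le C_S\|\nabla w\|_1\qquad\text{for }w\in W^{1,1}_\Gamma .
\end{equation}

Let $\mathcal V$ be the set of smooth, compactly supported, solenoidal vector fields in $\Omega$. It is dense in $V_p:=\{\vv\in W_0^{1,p}(\Omega)^d:\diver\vv=0\}$. Every bounded functional on $W^{1,p}_0(\Omega)^d$ that vanishes on $V_p$ is the gradient of a function in $L^{p'}(\Omega)$. For both facts see \cite[Chapter III]{Galdi}. Korn's inequality $\|\vv\|_{1,p}\le C\|\D\vv\|_p$ holds in $V_p$. If $p\ge3d/(d+2)$, then $V_p$ embeds continuously in $L^{2p'}$ and compactly in $L^2$, and by density
\begin{equation}\label{conv}
\io(\vv\otimes\vv):\D\vv=0\qquad\text{for }\vv\in V_p .
\end{equation}

\subsection{Weak solutions and main theorems}

\begin{definition}\label{def}
A triple $(\vv,\vt,\pi)$ is a weak solution of \eqref{sys}, \eqref{bc} if
\[
\vv\in V_p,\qquad \pi\in L^{p'}(\Omega),\qquad \vt\ge0,\qquad \vt-\vt_D\in W^{1,q}_\Gamma\ \text{ for all }q\in[1,d'),
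\]
and if, with $\bS=\bS^*(\vt,\D\vv)$, the following two identities hold. For all $\ww\in W^{1,p}_0(\Omega)^d$,
\begin{equation}\label{wm}
\io(\bS-\vv\otimes\vv):\D\ww-\io\pi\diver\ww=\io\vt\,\ww\cdot\nabla\Phi+\langle\bb,\ww\rangle .
\end{equation}
For all Lipschitz functions $\psi$ on $\overline\Omega$ that vanish on $\Gamma$,
\begin{equation}\label{wh}
\io(\kappa(\vt)\nabla\vt-\vt\vv)\cdot\nabla\psi=\io(\bS:\D\vv-\vt\,\vv\cdot\nabla\Phi)\psi+\int_{\overline\Omega}\psi\,\mathrm dr .
\end{equation}
\end{definition}

The heat equation is required as an equality, with no defect measure. Our main result is the following.

\begin{theorem}\label{main}
Let $d\in\{2,3\}$, and let \eqref{kappa} and \eqref{stress} hold with $p\ge3d/(d+2)$. Then for all data satisfying \eqref{data} the problem \eqref{sys}, \eqref{bc} has a weak solution.
\end{theorem}

In particular, \eqref{RB} has a steady solution with the boundary conditions \eqref{bc} for all values of $\Ra$, $\Pra$ and $\Di$.

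The second result concerns \eqref{RB} in the layer $\mathbb T^{d-1}\times(0,1)$, with arbitrary horizontal periods. We write $z=x_d$, fix $\theta^t>0$, and impose
\begin{equation}\label{RBbc}
\vv=0\ \text{ for }z\in\{0,1\},\qquad \theta=\theta^b:=\theta^t+1\ \text{ for }z=0,\qquad\theta=\theta^t\ \text{ for }z=1 .
\end{equation}
Let $\fint$ denote the mean over the layer. Let $Q_0(t)$ and $Q_1(t)$ be the horizontal means of $-\partial_z\theta$ at $z=0$ and $z=1$, and put
\[
E(t):=\fint\Big(\frac{\Di}{2\Ra\,\Pra}|\vv|^2+\theta\Big).
\]

\begin{theorem}\label{second}
Let $(\vv,\theta,\pi)$ be a classical solution of \eqref{RB}, \eqref{RBbc} on $[0,T)$ with $\theta\ge0$. There are constants $c,C>0$, depending only on $\Ra,\Pra,\Di$ and $\theta^t$, such that
\begin{equation}\label{absorb}
E(t)\le Ce^{-ct}E(0)+C\qquad\text{for }0\le t<T .
\end{equation}
If $T=\infty$, then
\begin{equation}\label{Nu}
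\mathrm{Nu}:=\limsup_{t\to\infty}\frac1t\int_0^tQ_0\le3\,\Di\,\theta^b+4\max\{2,\sqrt R\},\qquad R:=\frac{e^{\Di}-1}{\Di}\,\Ra .
\end{equation}
\end{theorem}

We now compare these statements with earlier work. The steady problem with dissipative heating was treated by Roub\'\i\v cek \cite{Rou} for power-law fluids with $p>3d/(d+2)$ and measure data. Naumann, Pokorn\'y and Wolf \cite{NPW} treated Newtonian fluids with mixed conditions for the temperature, and Kim and Cao \cite{KC} allowed more general boundary conditions. To the best of our knowledge, the existence theorems for the coupled system \eqref{sys} have so far required the data or the buoyancy coefficient to be small. Theorem~\ref{main} removes this restriction. It does use that the field multiplying $\vt$ is a gradient, as gravity is. We make no claim for other fields.

Large data have been reached for the initial value problem, by Naumann and Wolf \cite{NW} and, for insulated containers and general stresses, by Abbatiello, Bul\'\i\v cek and Lear \cite{ABL}. We take our strategy from \cite{ABL}. One first adds the kinetic and internal energy balances, so that the work of buoyancy cancels the adiabatic term. One then renormalizes the heat equation by concave functions. The viscous dissipation is estimated last. In \cite{ABL} the first step bounds $\|\vt(t)\|_1$ by the initial energy, and the adiabatic term is absorbed by interpolation with this bound.

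A steady problem has no initial energy. The cancellation only identifies the \emph{net} heating, that is, the integral of the right-hand side of the heat equation. Our main step, Proposition~\ref{key}, shows that this is enough. We renormalize the potential temperature $e^\Phi\vt$, and we adapt the concave functions to its distribution function.

Several ingredients of that step are known. The principle that dissipation is limited by the heat flowing through the system goes back to Hewitt, McKenzie and Weiss \cite{HMW}. The correction of the test function at the boundary is modelled on the ballistic energy of Chaudhuri and Feireisl \cite{CF}. The slicing of level sets follows the treatment of noncoercive equations by Bottaro and Marina \cite{BM} and the rearrangement method of Talenti \cite{Tal}. The final gradient estimate is that of Boccardo and Gallou\"et \cite{BG}.

For $\Di=0$ the bound $\mathrm{Nu}\lesssim\Ra^{1/2}$ is due to Howard \cite{How}; see also \cite{DC}, and \cite{Seis} for the boundary layer argument that we adapt. Alboussi\`ere, Ricard and Labrosse \cite{ARL} extended it to an anelastic liquid model. We know of no such bound for \eqref{RB}. Theorem~\ref{second} is an a priori estimate and does not assert that classical solutions exist globally.

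Section~\ref{s:app} introduces an approximation, whose solvability is proved in Appendix~\ref{s:appendix}. Section~\ref{s:lim} contains the uniform estimates and the passage to the limit. Theorem~\ref{second} is proved in Section~\ref{s:RB}.

\section{The approximating system and its solutions}\label{s:app}

We discretize the velocity only, since the heat equation must admit nonlinear test functions. Choose finite-dimensional spaces $X_1\subset X_2\subset\dots\subset\mathcal V$ whose union is dense in $V_p$. Put
\[
r_n(x):=\int_{\overline\Omega}\frac{\mathbf 1_{B(y,1/n)}(x)}{|B(y,1/n)\cap\Omega|}\,\mathrm dr(y),\qquad x\in\Omega .
\]
Then $0\le r_n\in L^\infty(\Omega)$, $\|r_n\|_1=r(\overline\Omega)$, and $\io r_n\psi\to\int_{\overline\Omega}\psi\,\mathrm dr$ for all $\psi\in C(\overline\Omega)$.

\begin{lemma}\label{approx}
Under the assumptions of Theorem~\ref{main}, for every $n$ there are $\vv^n\in X_n$ and $0\le\vt^n\in\vt_D+W^{1,2}_\Gamma$ such that, with $\bS^n=\bS^*(\vt^n,\D\vv^n)$,
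\begin{align}
\io(\bS^n-\vv^n\otimes\vv^n):\D\ww&=\io\vt^n\ww\cdot\nabla\Phi+\langle\bb,\ww\rangle,\label{am}\\
\io\kappa(\vt^n)\nabla\vt^n\cdot\nabla\psi+\io(\vv^n\cdot\nabla\vt^n)\psi&=\io(\bS^n:\D\vv^n+r_n-\vt^n\vv^n\cdot\nabla\Phi)\psi\label{ah}
\end{align}
for all $\ww\in X_n$ and $\psi\in W^{1,2}_\Gamma$.
\end{lemma}

The proof is given in Appendix~\ref{s:appendix}. It uses Proposition~\ref{key} below, which does not depend on the lemma.

\section{Limit in the approximating system}\label{s:lim}

\subsection{Uniform estimates}
The central estimate concerns the heat equation alone. Its zero-order coefficient $\vv\cdot\nabla\Phi$ has no sign and may be arbitrarily large.

\begin{proposition}\label{key}
Let $\Phi$ and $\vt_D$ be as in \eqref{data}. Let $\vv\in\mathcal V$ and $0\le h\in L^\infty(\Omega)$, and let $k$ be measurable with $\underline\kappa\le k\le\overline\kappa$. Suppose that $0\le\vt\in\vt_D+W^{1,2}_\Gamma$ and that the linear form
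\[
\mathcal A(\psi):=\io k\nabla\vt\cdot\nabla\psi+\io(\vv\cdot\nabla\vt+\vt\,\vv\cdot\nabla\Phi-h)\psi,\qquad\psi\in W^{1,2}(\Omega),
\]
vanishes on $W^{1,2}_\Gamma$. Define
\[
N:=\io(h-\vt\,\vv\cdot\nabla\Phi),\qquad F:=1+\|\vv\|_2+N_+ .
\]
Then
\begin{equation}\label{keyest}
N_-+\|h\|_1\le CF,\qquad\|\vt\|_{1,q}\le C(q)F^2\quad\text{for all }q\in[1,d').
\end{equation}
Apart from $q$, the constants depend only on $\Omega,\Gamma,\underline\kappa,\overline\kappa$ and an upper bound for $\|\nabla\Phi\|_\infty+\|\vt_D\|_{1,2}+\|\vt_D\|_\infty$.
\end{proposition}

\begin{proof}
Adding a constant to $\Phi$, we may assume $\min\Phi=0$. Set
\[
\Theta:=e^\Phi\vt,\qquad\Lambda:=1+\|e^\Phi\|_\infty,\qquad M:=1+\|e^\Phi\vt_D\|_\infty,\qquad B:=(\Lambda-e^\Phi)(1+\vt_D)^2 .
\]
Then $B\ge1$ and $\Lambda+M+\|B\|_{1,2}+\|B\|_\infty\le C$. The function $W:=(\Theta-M)_+$ belongs to $W^{1,2}_\Gamma$.

\smallskip
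\emph{Step 1: the renormalized inequality.}
Call $g:[0,\infty)\to[0,1]$ admissible if it is Lipschitz, piecewise $C^1$, nonincreasing, and equal to $1$ on $[0,M]$. Thus $g$ is the derivative of a concave function $G$. Below, $g$ and $g'$ are evaluated at $\Theta$. The function
\[
\psi:=\Lambda-e^\Phi g-\frac{B}{(1+\vt)^2}
\]
lies in $W^{1,2}(\Omega)$ and vanishes on $\Gamma$. Since $\mathcal A(1)=-N$, the identity $\mathcal A(\psi)=0$ reads
\begin{equation}\label{split}
-\Lambda N=\mathcal A(e^\Phi g)+\mathcal A\big(B(1+\vt)^{-2}\big).
\end{equation}

In the first term on the right, transport and adiabatic cooling combine to
\[
(\vv\cdot\nabla\vt+\vt\,\vv\cdot\nabla\Phi)e^\Phi g=\vv\cdot\nabla G(\Theta),
\]
which has integral zero. For the diffusion we have
\begin{align*}
\nabla\vt\cdot\nabla(e^\Phi g)&=(\nabla\Theta-\Theta\nabla\Phi)\cdot(g'\nabla\Theta+g\nabla\Phi)\\
&=-|g'||\nabla\Theta|^2+(g+\Theta|g'|)\nabla\Theta\cdot\nabla\Phi-\Theta g|\nabla\Phi|^2 .
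\end{align*}
Therefore
\begin{equation}\label{A1}
\mathcal A(e^\Phi g)\le-\io gh-\underline\kappa\io|g'||\nabla\Theta|^2+C\io(g+\Theta|g'|)|\nabla\Theta| .
\end{equation}

In the second term we integrate the transport part by parts. Using $B\ge1$, $h\ge0$ and Young's inequality, we get
\begin{equation}\label{A2}
\begin{aligned}
\mathcal A\big(B(1+\vt)^{-2}\big)&=\io k\Big(\frac{\nabla\vt\cdot\nabla B}{(1+\vt)^2}-\frac{2B|\nabla\vt|^2}{(1+\vt)^3}\Big)+\io\frac{\vv\cdot\nabla B}{1+\vt}+\io\frac{B(\vt\,\vv\cdot\nabla\Phi-h)}{(1+\vt)^2}\\
&\le-\underline\kappa\io\frac{|\nabla\vt|^2}{(1+\vt)^3}+C(1+\|\vv\|_2).
\end{aligned}
\end{equation}

On $\{\Theta\le M\}$ we have $\vt\le M$ and $|\nabla\Theta|\le C(1+|\nabla\vt|)$. Hence the part of the last term of \eqref{A1} over this set is at most $C+\frac12\underline\kappa\io(1+\vt)^{-3}|\nabla\vt|^2$. Inserting \eqref{A1} and \eqref{A2} into \eqref{split}, we obtain
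\begin{equation}\label{master}
N_-+\io gh+\io|g'||\nabla W|^2+\io\frac{|\nabla\vt|^2}{(1+\vt)^3}\le C_1\Big(F+\io(g+\Theta|g'|)|\nabla W|\Big)
\end{equation}
for every admissible $g$, with $C_1$ independent of $g$.

\smallskip
\emph{Step 2: slicing.} We claim that
\begin{equation}\label{W11}
\|\nabla W\|_1\le CF .
\end{equation}
Let $\eta\in(0,\frac12]$, to be fixed below. For $i\ge0$ put
\[
s_i:=(1-\eta)^i|\Omega|,\qquad\lambda_i:=\inf\{\lambda\ge M:\ |\{\Theta>\lambda\}|\le s_i\}.
\]
The sequence $\lambda_i$ is nondecreasing and $\lambda_0=M$. We have $|\{\Theta>\lambda_i\}|\le s_i$, and $|\{\Theta\ge\lambda_i\}|\ge s_i$ whenever $\lambda_i>M$. Define
\[
A_i:=\{\lambda_i<\Theta<\lambda_{i+1}\},\qquad y_i:=\int_{A_i}|\nabla W|,\qquad Y_i:=y_0+\dots+y_i,\qquad Y_{-1}:=0 .
\]
Since $\nabla\Theta=0$ almost everywhere on each level set, $Y_i=\int_{\{\Theta\le\lambda_{i+1}\}}|\nabla W|$. In particular $Y_i\to\|\nabla W\|_1$.

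Fix $i$ with $y_i>0$. Then $l_i:=\lambda_{i+1}-\lambda_i>0$ and $|A_i|\le s_i-s_{i+1}=\eta s_i$. Apply \eqref{sob} to $\min\{(\Theta-\lambda_i)_+,l_i\}$ and to $\min\{W,\lambda_{i+1}-M\}$. This gives
\begin{equation}\label{iso}
l_i\,s_{i+1}^{1/d'}\le C_Sy_i,\qquad(\lambda_{i+1}-M)\,s_{i+1}^{1/d'}\le C_SY_i .
\end{equation}
In \eqref{master} take $g$ equal to $1$ on $[0,\lambda_i]$, equal to $0$ on $[\lambda_{i+1},\infty)$, and affine in between. By the Cauchy--Schwarz inequality,
\[
\frac{y_i^2}{\eta s_il_i}\le\frac1{l_i}\int_{A_i}|\nabla W|^2\le C_1\Big(F+Y_i+\frac{\lambda_{i+1}}{l_i}\,y_i\Big).
\]
Multiply by $\eta s_il_i/y_i$ and use \eqref{iso}, $s_{i+1}\ge s_i/2$ and $F\ge1$. The result is
\begin{equation}\label{rec}
y_i\le C_1\eta s_i\Big(\frac{l_i}{y_i}(F+Y_i)+\lambda_{i+1}\Big)\le C_2\,\eta\,s_i^{1/d}(F+Y_i),
\end{equation}
with $C_2$ independent of $i$ and $\eta$. The final bound in \eqref{rec} is trivially true when $y_i=0$.

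Now fix $\eta$ so that $C_2\eta|\Omega|^{1/d}\le\frac12$, and put $a_i:=C_2\eta s_i^{1/d}\le\frac12$. By \eqref{rec},
\[
F+Y_i\le(1-a_i)^{-1}(F+Y_{i-1})\le e^{2a_i}(F+Y_{i-1}).
\]
Moreover
\[
\sum_{i\ge0}a_i=\frac{C_2\eta|\Omega|^{1/d}}{1-(1-\eta)^{1/d}}\le C_2d\,|\Omega|^{1/d}.
\]
This proves \eqref{W11}.

\smallskip
\emph{Step 3: concave powers.} By \eqref{W11} and \eqref{sob} we have $\|\Theta\|_1\le CF$. Taking $g\equiv1$ in \eqref{master} gives
\begin{equation}\label{gone}
N_-+\|h\|_1+\io\frac{|\nabla\vt|^2}{(1+\vt)^3}\le CF,
\end{equation}
which contains the first estimate in \eqref{keyest}.

Next let $\sigma\in(0,\frac12]$ and $g(s)=\min\{1,(M/s)^\sigma\}$. Then $g+\Theta|g'|\le2$, so \eqref{master} and \eqref{W11} yield
\[
\int_{\{\Theta>M\}}\Theta^{-1-\sigma}|\nabla\Theta|^2\le C(\sigma)F .
\]
On $\{\Theta>M\}$ we have $(1+\vt)^{-1-\sigma}|\nabla\vt|^2\le C(\Theta^{-1-\sigma}|\nabla\Theta|^2+\Theta)$. On the complement we use \eqref{gone}. Hence
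\begin{equation}\label{power}
\big\|(1+\vt)^{\frac{1-\sigma}2}\big\|_{1,2}^2+\io\frac{|\nabla\vt|^2}{(1+\vt)^{1+\sigma}}\le C(\sigma)F .
\end{equation}
By the Sobolev embedding, $\|1+\vt\|_m\le C(\sigma,m)F^2$, where $m=3(1-\sigma)$ if $d=3$ and $m<\infty$ is arbitrary if $d=2$. Given $q\in[1,d')$, we can choose $\sigma$ and $m$ so that $\tilde m:=(1+\sigma)q/(2-q)\le m$. H\"older's inequality then gives
\[
\|\nabla\vt\|_q^2\le\|1+\vt\|_{\tilde m}^{1+\sigma}\io\frac{|\nabla\vt|^2}{(1+\vt)^{1+\sigma}}\le C(q)F^4 .
\]
Since $q\le\tilde m$, also $\|\vt\|_q\le C(q)F^2$. This completes the proof.
\end{proof}

We apply the proposition to the solution from Lemma~\ref{approx}, with $k=\kappa(\vt^n)$ and $h=\bS^n:\D\vv^n+r_n$. Taking $\ww=\vv^n$ in \eqref{am} and using \eqref{conv}, we find
\begin{equation}\label{kin}
\io\bS^n:\D\vv^n=\io\vt^n\vv^n\cdot\nabla\Phi+\langle\bb,\vv^n\rangle .
\end{equation}
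So the dissipation cancels from the net heating:
\[
N=r(\overline\Omega)+\langle\bb,\vv^n\rangle,\qquad F\le C(1+\|\vv^n\|_{1,p}).
\]
By \eqref{stress}, Korn's inequality and \eqref{keyest},
\[
\|\vv^n\|_{1,p}^p\le C(1+\|h\|_1)\le C(1+\|\vv^n\|_{1,p}).
\]
As $p>1$, this bounds $\vv^n$ and hence $F$. We conclude that, uniformly in $n$,
\begin{equation}\label{unif}
\|\vv^n\|_{1,p}+\|\bS^n\|_{p'}+\|\vt^n\|_{1,q}\le C(q)\qquad\text{for all }q\in[1,d').
\end{equation}

\subsection{Limit as $n\to\infty$}
Since $d'>2d/(d+2)$, the bound \eqref{unif} gives a subsequence such that
\begin{align*}
\vv^n&\rightharpoonup\vv\ \text{ in }V_p,&\bS^n&\rightharpoonup\bS\ \text{ in }L^{p'},\\
\vt^n&\rightharpoonup\vt\ \text{ in }W^{1,q}\text{ for all }q\in(1,d'),&(\vv^n,\vt^n)&\to(\vv,\vt)\ \text{ in }L^2\text{ and a.e.}
\end{align*}
Clearly $\vt\ge0$ and $\vt-\vt_D\in W^{1,q}_\Gamma$. The products $\vv^n\otimes\vv^n$ are bounded in $L^{p'}$, so they converge weakly there to $\vv\otimes\vv$. Passing to the limit in \eqref{am} and using density, we obtain
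\begin{equation}\label{limm}
\io(\bS-\vv\otimes\vv):\D\ww=\io\vt\,\ww\cdot\nabla\Phi+\langle\bb,\ww\rangle\qquad\text{for all }\ww\in V_p .
\end{equation}
Both sides are bounded functionals on $W^{1,p}_0(\Omega)^d$. This yields $\pi\in L^{p'}(\Omega)$ satisfying \eqref{wm}.

It remains to identify $\bS$ and to pass to the limit in the heat equation. Take $\ww=\vv$ in \eqref{limm}, use \eqref{conv}, and compare with the limit of \eqref{kin}. We get
\begin{equation}\label{energy}
\lim_{n\to\infty}\io\bS^n:\D\vv^n=\io\bS:\D\vv .
\end{equation}
For every symmetric $\mathbf B\in L^p$, dominated convergence gives $\bS^*(\vt^n,\mathbf B)\to\bS^*(\vt,\mathbf B)$ in $L^{p'}$. Monotonicity and \eqref{energy} therefore imply
\[
\io(\bS-\bS^*(\vt,\mathbf B)):(\D\vv-\mathbf B)\ge0 .
\]
Taking $\mathbf B=\D\vv\pm\varepsilon\mathbf A$, dividing by $\varepsilon$ and letting $\varepsilon\to0_+$ shows that $\bS=\bS^*(\vt,\D\vv)$.

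The functions $e_n:=(\bS^n-\bS^*(\vt^n,\D\vv)):(\D\vv^n-\D\vv)$ are nonnegative, and their integrals tend to zero by \eqref{energy}. So $e_n\to0$ in $L^1$, and
\[
\bS^n:\D\vv^n=e_n+\bS^n:\D\vv+\bS^*(\vt^n,\D\vv):(\D\vv^n-\D\vv)\rightharpoonup\bS:\D\vv\quad\text{in }L^1(\Omega).
\]
Furthermore $\vt^n\vv^n\to\vt\vv$ in $L^1$, and $\kappa(\vt^n)\nabla\vt^n\rightharpoonup\kappa(\vt)\nabla\vt$ in $L^q$ for $1<q<d'$. In \eqref{ah} we take a Lipschitz $\psi$ vanishing on $\Gamma$, integrate the transport term by parts, and let $n\to\infty$. This gives \eqref{wh} and proves Theorem~\ref{main}.

\section{Heat transport in the Rayleigh--B\'enard problem}\label{s:RB}

We prove Theorem~\ref{second}. For uniform gravity the weight $e^\Phi$ is strictly subharmonic, and no slicing is needed. Write $a:=\Di$, $h:=2a\Ra^{-1}|\D\vv|^2$ and $\Theta:=e^{az}\theta$. Then $\fint h=a\Ra^{-1}\fint|\nabla\vv|^2$, and
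\begin{equation}\label{Th}
\mathcal L\Theta:=\partial_t\Theta+\vv\cdot\nabla\Theta-\Delta\Theta+2a\partial_z\Theta=e^{az}h+a^2\Theta\ge0 .
\end{equation}

\subsection{Energy balances}
Adding the kinetic and internal energy balances, and averaging \eqref{Th}, we find
\begin{equation}\label{bal}
E'=Q_0-Q_1,\qquad\ddt\fint\Theta=Q_0-e^aQ_1-a(e^a\theta^t-\theta^b)+\fint(e^{az}h+a^2\Theta).
\end{equation}
The functional $L:=e^aE-\fint\Theta$ satisfies $0\le L\le e^aE$. Since $\theta^b\ge\theta^t$, it follows from \eqref{bal} that
\begin{equation}\label{L}
L'+\fint h+a^2\fint\theta\le(e^a-1)(Q_0+a\theta^t).
\end{equation}

\subsection{The inflow of heat}
Let $\delta\in(0,1]$, $\chi(z):=(1-z/\delta)_+^2$ and $\xi:=(\theta^b-\Theta)_+$. Choose smooth, convex, nonincreasing functions $\beta_\varepsilon$ with $\beta_\varepsilon(s)=\theta^b-s$ for $s\le\theta^b$ and $|\beta_\varepsilon(s)|\le\varepsilon$ for $s\ge\theta^b$. By \eqref{Th}, $\mathcal L\beta_\varepsilon(\Theta)\le0$. At $z=0$ the function $\beta_\varepsilon(\Theta)$ vanishes, and its $z$-derivative has mean $Q_0-a\theta^b$. Multiply by $\chi$, integrate by parts and let $\varepsilon\to0$. In the sense of distributions in time,
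\[
\ddt\fint\chi\xi+Q_0-a\theta^b\le\fint\xi\,(\chi''+\chi'v_d+2a\chi').
\]
As $\chi'\le0$, we obtain
\begin{equation}\label{bot}
\ddt\fint\chi\xi+Q_0\le a\theta^b+\fint\xi\,(\chi''+|\chi'||v_d|).
\end{equation}

We argue in the same way at the top, with $\tilde\xi:=(e^a\theta^t-\Theta)_+$ and the weight $z^2$. There the mean of $-\partial_z\Theta$ is $e^a(Q_1-a\theta^t)$. Since $0\le\tilde\xi\le e^a\theta^t$, we get
\begin{equation}\label{top}
\ddt\fint z^2\tilde\xi-e^aQ_1\le\fint\tilde\xi\,(2+4az+2z|v_d|)\le C\Big(1+\fint|\vv|\Big).
\end{equation}

\subsection{The absorbing set}
Take $\delta=1$ and set
\[
\mathcal E:=E+L+e^a\fint\chi\xi+e^{-a}\fint z^2\tilde\xi .
\]
Since $0\le\xi\le\theta^b$, we have $E\le\mathcal E\le(1+e^a)E+C$. When we combine \eqref{bal}--\eqref{top}, the fluxes $Q_0$ and $Q_1$ cancel:
\[
\mathcal E'+\fint h+a^2\fint\theta\le C\Big(1+\fint|\vv|\Big).
\]
Poincar\'e's inequality gives $\fint|\vv|^2\le C\fint h$. Hence $\mathcal E'+c\,\mathcal E\le C$, which proves \eqref{absorb}.

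\subsection{The Nusselt number}
Let $T=\infty$. The function $\zeta:=(\theta^t-\Theta)_+$ vanishes on both walls. Testing \eqref{Th} with it gives $\frac12\ddt\fint\zeta^2+\fint|\nabla\zeta|^2\le0$, so $\fint\zeta^2\to0$ as $t\to\infty$. We have $\xi\le1+\zeta$, and $\fint|\vv|^2$ is bounded by \eqref{absorb}. Moreover
\[
\fint\chi''=\frac2\delta,\qquad\fint|\chi'||v_d|\le\delta^{1/2}\Big(\fint|\nabla\vv|^2\Big)^{1/2}\le\frac{\delta R}2+\frac1{2(e^a-1)}\fint h .
\]
Here we used that the horizontal mean of $|v_d|$ at height $z$ is at most $z^{1/2}(\fint|\nabla\vv|^2)^{1/2}$. Insert these bounds in \eqref{bot} and estimate $\fint h$ by \eqref{L}. For fixed $\delta$ and $t\to\infty$ we get
\[
\ddt\Big(\fint\chi\xi+\frac{L}{2(e^a-1)}\Big)+\frac{Q_0}2\le a\theta^b+\frac{a\theta^t}2+\frac2\delta+\frac{\delta R}2+o(1).
\]
The quantity in parentheses is nonnegative. Averaging in time therefore yields
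\[
\mathrm{Nu}\le3a\theta^b+\frac4\delta+\delta R .
\]
The choice $\delta=\min\{1,2/\sqrt R\}$ gives \eqref{Nu} and completes the proof of Theorem~\ref{second}.

\appendix
\section{Solvability of the approximation: proof of Lemma~\ref{approx}}\label{s:appendix}

We use Schaefer's theorem \cite[Theorem 11.3]{GT}. It states that a continuous compact map $\mathcal T$ of a Banach space into itself has a fixed point if the solutions of $x=\tau\mathcal Tx$, $\tau\in[0,1]$, form a bounded set.

\subsection{The map}
Fix $n$. For $(\uu,\varrho)\in X_n\times L^2(\Omega)$ put $\bS=\bS^*(\varrho_+,\D\uu)$, which is a bounded function. Define $\mathbf R\in X_n$ by
\[
\io\mathbf R\cdot\ww=\io(\bS-\uu\otimes\uu):\D\ww-\io\varrho_+\ww\cdot\nabla\Phi-\langle\bb,\ww\rangle\qquad\text{for all }\ww\in X_n .
\]
Let $\hat\varrho\in\vt_D+W^{1,2}_\Gamma$ solve
\[
\io\kappa(\varrho_+)\nabla\hat\varrho\cdot\nabla\psi+\io(\uu\cdot\nabla\hat\varrho)\psi=\io(\bS:\D\uu+r_n-\varrho_+\uu\cdot\nabla\Phi)\psi\qquad\text{for all }\psi\in W^{1,2}_\Gamma .
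\]
The transport term is skew-symmetric, so the Lax--Milgram lemma provides a unique solution. We set $\mathcal T(\uu,\varrho):=(\uu-\mathbf R,\hat\varrho)$.

On bounded subsets of $X_n\times L^2(\Omega)$, both $\mathbf R$ and $\|\hat\varrho\|_{1,2}$ are bounded. Hence $\mathcal T$ is compact. Suppose that $(\uu_j,\varrho_j)\to(\uu,\varrho)$. Along subsequences, $\kappa((\varrho_j)_+)$ and $\bS_j$ converge boundedly almost everywhere. So $\mathbf R_j\to\mathbf R$, and every weak $W^{1,2}$ limit of $\hat\varrho_j$ solves the problem for $\hat\varrho$. By uniqueness, $\mathcal T$ is continuous.

\subsection{Bounds along the homotopy}
Let $(\vv,\vt)=\tau\mathcal T(\vv,\vt)$. The case $\tau=0$ is trivial, so let $\tau\in(0,1]$. Then $(1-\tau)\vv+\tau\mathbf R=0$ and $\vt\in\tau\vt_D+W^{1,2}_\Gamma$. With $h:=\tau(\bS:\D\vv+r_n)\ge0$, we have
\[
\io\kappa(\vt_+)\nabla\vt\cdot\nabla\psi+\io(\vv\cdot\nabla\vt)\psi=\io\big(h-\vt_+\vv\cdot\nabla(\tau\Phi)\big)\psi\qquad\text{for all }\psi\in W^{1,2}_\Gamma .
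\]
The choice $\psi=-\vt_-$ gives $\underline\kappa\|\nabla\vt_-\|_2^2\le0$, so $\vt\ge0$. Thus Proposition~\ref{key} applies with $\tau\Phi$ and $\tau\vt_D$ in place of $\Phi$ and $\vt_D$. Its constants do not depend on $\tau$.

Testing $(1-\tau)\vv+\tau\mathbf R=0$ with $\vv$ shows that the net heating is
\[
N=\tau\,r(\overline\Omega)+\tau\langle\bb,\vv\rangle-(1-\tau)\|\vv\|_2^2 .
\]
Consequently
\[
F\le C(1+\|\vv\|_{1,p}),\qquad(1-\tau)\|\vv\|_2^2\le N_-+C(1+\|\vv\|_{1,p}).
\]
The first estimate in \eqref{keyest}, together with \eqref{stress} and Korn's inequality, now gives
\[
(1-\tau)\|\vv\|_2^2+\tau\|\vv\|_{1,p}^p\le C(1+\|\vv\|_{1,p}).
\]
All norms on $X_n$ are equivalent, so $\vv$ is bounded uniformly in $\tau$. The second estimate in \eqref{keyest} then bounds $\vt$ in $L^2(\Omega)$. By Schaefer's theorem $\mathcal T$ has a fixed point. It has nonnegative temperature and satisfies \eqref{am} and \eqref{ah}. This proves Lemma~\ref{approx}.

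\end{document}
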